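# Construction of Network Error Correction Codes from the Sinks to the Source

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guang, Fu, and Zhang proved that linear network error correction MDS codes exist over every field with at least $\sum_{t\in T}|R_t(\delta_t)|$ elements, where $R_t(\delta_t)$ consists of the error patterns whose size and rank at the sink $t$ both equal its redundancy $\delta_t$. We give a short, self-contained proof of this theorem and of its version for arbitrary prescribed distances. The decoding matrices are built row by row, from the sinks to the source, by repeating one step: choose a vector outside at most $|\mathcal F|$ proper subspaces. The proof uses one family of disjoint paths per sink, and no error pattern is examined until the source is reached. The same argument gives the later field size bound of Guang and Yeung, a deterministic algorithm, and a sharper bound on the failure probability of random coding.

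**Index Terms.** Network error correction coding, refined Singleton bound, maximum distance separable (MDS) code, decoding matrix, field size.

## I. Introduction

Coding at internal nodes lets a source multicast at the rate of the smallest minimum cut [1]. Linear codes suffice for this [2], [3], and Jaggi *et al.* [4] constructed them over any field with at least as many elements as there are sinks. Yeung and Cai [5], [6] developed the theory for networks whose channels may introduce errors. Zhang [7] and Yang, Yeung, and Ngai [8] refined its Singleton bound to $d_{\min}^{(t)}\le\delta_t+1$ at each sink $t$. Codes with equality at every sink are called network MDS codes, and their existence over large fields was shown in [7], [8], and by Matsumoto [9].

The main theorem of Guang, Fu, and Zhang [10, Theorems 5 and 8] lowers the sufficient field size from $\sum_t\binom{|E|}{\delta_t}$ to $\sum_t|R_t(\delta_t)|$ and allows any smaller prescribed distances. Guang and Yeung [11] lowered it again by developing a theory of primary minimum cuts. Better bounds are known for special networks [12], [13].

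The construction in [10], like that in [9], moves downstream through a network extended by imaginary error channels. It maintains a family of disjoint paths and a moving cut for every pair of a sink and an error pattern. It needs a linking lemma to supply these paths, and the description of rank by minimum cuts to handle the remaining patterns.

The simplest earlier argument known to us, and the closest to ours, is the first construction in [8]. It takes an error-free code of full rank from [4], forms its transfer matrices, and then chooses a codebook greedily by estimating the sizes of error spheres. That estimate involves all $\binom{|E|}{\delta_t}$ patterns, so it does not give the theorem of [10].

In this paper we prove that theorem in full, quoting only Menger's theorem. Two observations shorten the work.

1. The *rows* of a decoding matrix satisfy a recursion that runs upstream and is the same for real channels and message channels. Coding at an internal node and choosing the codebook are therefore the same operation, and one lemma does both. No separate error-free construction or extended network is needed.
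2. When the recursion reaches the source, every error space is already fixed. We can then count error spaces instead of error patterns. Choosing a basis of each space replaces the linking lemma and the description of rank by cuts.

The moving cut along disjoint paths and the avoidance of a union of subspaces are due to Jaggi *et al.* [4]. Choosing the source encoding last is the plan of [6] and [8]. Reading a linear code in reverse is also familiar, for example in the computation of sums [14]. Our contribution is the single upstream construction and the counting in observation 2. The field size bounds themselves are those of [10] and [11].

Section II fixes the notation. Section III contains the whole proof, followed by the bound of [11]. Section IV states the algorithm, Section V treats random codes, and Section VI concludes.

## II. Notation and Basic Definitions

We use the model of [7] and [10]. A network is a finite acyclic directed graph $G=(V,E)$ with unit capacity channels, possibly parallel. It has a source $s$ with no incoming channels, a set $T$ of sinks with no outgoing channels, and a set $J$ of internal nodes. Write $C_t$ for the minimum cut capacity between $s$ and $t\in T$. By Menger's theorem [15], there are $C_t$ channel disjoint paths from $s$ to $t$.

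The information rate $w$ satisfies $1\le w\le\min_tC_t$, and $\delta_t=C_t-w$. The base field $\mathcal F$ has $q$ elements. The message symbols enter $s$ on imaginary channels $In(s)=\{d_1',\dots,d_w'\}$. The *successors* of a channel $d\in In(s)\cup E$ are the channels in $Out(head(d))$. A path from $d$ to $t$ includes $d$ itself.

A linear code assigns to each $d\in In(s)\cup E$ a vector $k_d=(k_{d,e}:e\in Out(head(d)))$ over $\mathcal F$. Given a message vector $\mathbf X$ and an error vector $\mathbf Z$, the channel outputs are
$$\tilde U_{d_i'}=X_i,\qquad \tilde U_e=\sum_{d\in In(tail(e))}k_{d,e}\tilde U_d+Z_e\quad(e\in E).$$
Thus $t$ receives $(\mathbf X,\mathbf Z)\tilde F_t$ for a matrix $\tilde F_t$, called its *decoding matrix*. This matrix has a row $row_t(d)\in\mathcal F^{In(t)}$ for each $d\in In(s)\cup E$.

The entry of $row_t(d)$ at $c\in In(t)$ is the sum, over all paths from $d$ to $c$, of the product of the coefficients along the path. Grouping these paths by their second channel gives
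$$row_t(d)=\begin{cases}1_d,&d\in In(t),\\[2pt] \displaystyle\sum_{e\in Out(head(d))}k_{d,e}\,row_t(e),&\text{otherwise},\end{cases}\tag{1}$$
where $1_d$ is a standard basis vector and an empty sum is zero. In particular, the rows of the real channels do not depend on $k_{d_1'},\dots,k_{d_w'}$.

**Definition 1** ([7]). An *error pattern* is a set $\rho\subseteq E$. Its *error space* at $t$ and the *message space* at $t$ are
$$\Delta(t,\rho)=\langle row_t(e):e\in\rho\rangle,\qquad \Phi(t)=\langle row_t(d_1'),\dots,row_t(d_w')\rangle .$$

**Definition 2** ([7], [10]). The *rank* $rank_t(\rho)$ is the least size of a pattern $\rho'$ such that $\Delta(t,\rho)\subseteq\Delta(t,\rho')$ for every linear code. Put
$$R_t(\beta)=\{\rho\subseteq E:\ |\rho|=rank_t(\rho)=\beta\}.$$

**Definition 3** ([7]). A code is *regular* if $\dim\Phi(t)=w$ for all $t\in T$. Its *minimum distance* at $t$ is then
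$$d_{\min}^{(t)}=\min\{rank_t(\rho):\ \Delta(t,\rho)\cap\Phi(t)\ne\{0\}\}.$$

As noted in [10], every code satisfies
$$\dim\Delta(t,\rho)\le rank_t(\rho)\le|\rho|.\tag{2}$$
Indeed, any $\rho'$ admitted in Definition 2 has $\dim\Delta(t,\rho)\le\dim\Delta(t,\rho')\le|\rho'|$, and $\rho'=\rho$ is admitted. We need no other property of rank.

## III. The Refined Singleton Bound and Its Attainability

For completeness, we first derive the known upper bound.

**Lemma 1.** *If every path from a channel $d$ to $t$ meets $\xi\subseteq E$, then $row_t(d)\in\Delta(t,\xi)$.*

*Proof.* Use induction from downstream to upstream. The claim is clear if $d\in\xi$. Otherwise $d\notin In(t)$, and every successor of $d$ satisfies the hypothesis. Now apply (1). ∎

**Theorem 2** (Refined Singleton Bound [7], [8]). *Every regular code satisfies $d_{\min}^{(t)}\le\delta_t+1$ for all $t\in T$.*

*Proof.* Let $\xi$ be a minimum cut between $s$ and $t$. Lemma 1 gives $\Phi(t)\subseteq\Delta(t,\xi)$. Delete $w-1$ channels from $\xi$, leaving a pattern $\rho$ of size $\delta_t+1$. Then $\Delta(t,\rho)$ has codimension at most $w-1$ in $\Delta(t,\xi)$, so it meets $\Phi(t)$ nontrivially. ∎

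The construction needs two lemmas. For a given code, let $\mathcal S_t(\beta)$ be the set of distinct error spaces of dimension $\beta$ at $t$.

**Lemma 3.** *Let $0\le\beta\le C_t$. Every error space at $t$ of dimension at most $\beta$ lies in a member of $\mathcal S_t(\beta)$, and $1\le|\mathcal S_t(\beta)|\le|R_t(\beta)|$.*

*Proof.* The rows indexed by $In(t)$ span a space of dimension $|In(t)|\ge\beta$. Adding them one at a time enlarges any error space of dimension at most $\beta$, including $\{0\}$, to one of dimension $\beta$. Each member of $\mathcal S_t(\beta)$ has a basis of $\beta$ rows, so it is the error space of a pattern of size $\beta$. By (2), that pattern belongs to $R_t(\beta)$. ∎

**Lemma 4.** *Let $d$ be a channel that does not enter a sink, and suppose the rows of its successors are fixed. Let at most $q$ pairs $(t,W)$ be given, where $W$ is a subspace of $\mathcal F^{In(t)}$ and $row_t(e)\notin W$ for some successor $e$ of $d$. Then $k_d$ can be chosen so that $row_t(d)\notin W$ for all the pairs.*

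*Proof.* We may assume there is at least one pair, so $d$ has $n\ge1$ successors. By (1), the vectors $k_d$ that fail a given pair form a proper subspace of $\mathcal F^n$. Hence at most $1+q(q^{n-1}-1)<q^n$ vectors fail some pair. ∎

**Theorem 5** ([10, Theorems 5 and 8]). *Let $\beta_t$, $t\in T$, be integers with $0\le\beta_t\le\delta_t$. If*
$$q\ge\sum_{t\in T}|R_t(\beta_t)|,$$
*then there is a regular linear code over $\mathcal F$ with $d_{\min}^{(t)}\ge\beta_t+1$ for all $t\in T$. In particular, a network MDS code exists whenever $q\ge\sum_{t\in T}|R_t(\delta_t)|$.*

*Proof.* By Lemma 3, no $R_t(\beta_t)$ is empty, so $q\ge|T|$. For each sink $t$, fix $C_t$ channel disjoint paths from $s$ to $t$, and call them the $t$-paths.

We treat the channels one at a time, each after all its successors. We begin with the channels entering sinks, for which there is nothing to choose, and end with $d_1',\dots,d_w'$. Let $B_t$ consist of the most upstream treated channel of each $t$-path. We keep the following property:

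$(*)$ for each $t$, the $C_t$ vectors $row_t(e)$, $e\in B_t$, are linearly independent.

It holds once the channels entering sinks are treated, since these vectors are then distinct standard basis vectors. Every remaining $k_d$ is chosen by Lemma 4.

*A real channel $d$.* For each $t$ such that $d$ lies on a $t$-path, let $e_t\in B_t$ be the next channel on that path, and take the pair
$$\big(t,\ \Delta(t,B_t\setminus\{e_t\})\big).\tag{3}$$
By $(*)$, the row of the successor $e_t$ lies outside this subspace. There are at most $|T|\le q$ pairs, so Lemma 4 applies. Now $d$ replaces $e_t$ in $B_t$, and $(*)$ still holds.

*A message channel $d_i'$.* By now all error spaces are fixed and $B_t\subseteq Out(s)$. For each $t$ and each $S\in\mathcal S_t(\beta_t)$, take the pair
$$\big(t,\ S+\langle row_t(d_1'),\dots,row_t(d_{i-1}')\rangle\big).\tag{4}$$
This subspace has dimension at most $\beta_t+w-1<C_t$, so by $(*)$ it misses the row of some successor in $B_t$. By Lemma 3 there are at most $q$ pairs, so Lemma 4 applies.

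At the end, the $w$ message rows at $t$ are linearly independent modulo every $S\in\mathcal S_t(\beta_t)$. Hence the code is regular and $\Phi(t)\cap S=\{0\}$ for every such $S$. If $rank_t(\rho)\le\beta_t$, then $\Delta(t,\rho)$ lies in one of these $S$, by (2) and Lemma 3. Therefore $d_{\min}^{(t)}\ge\beta_t+1$. When $\beta_t=\delta_t$, Theorem 2 gives equality. ∎

The proof used the field size only through $q\ge\sum_t|\mathcal S_t(\beta_t)|$. A more careful choice of basis in Lemma 3 therefore improves the theorem.

Say that $\xi\subseteq E$ *separates $t$ from $\rho$* if it meets every path from a channel of $\rho$ to $t$. Let $A_t(\beta)$ be the set of patterns $\rho$ of size $\beta$ such that $\rho$ is the only set of at most $\beta$ channels separating $t$ from $\rho$. Such patterns are primary in the sense of [11], so the following corollary recovers the bound of that paper.

**Corollary 6.** *Theorem 5 holds with $A_t(\beta_t)$ in place of $R_t(\beta_t)$.*

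*Proof.* It suffices to show that, for any code, each $S\in\mathcal S_t(\beta)$ is the error space of a pattern in $A_t(\beta)$. Scan $E$ from downstream to upstream, and select a channel whenever its row lies in $S$ but outside the span of the rows already selected. The selected set $\rho$ has size $\beta$, and $\Delta(t,\rho)=S$.

Let $\xi$ separate $t$ from $\rho$, with $|\xi|\le\beta$. Lemma 1 gives $S\subseteq\Delta(t,\xi)$, and equality follows by dimension. Suppose $d\in\rho\setminus\xi$. Every path from $d$ to $t$ meets $\xi$ in a channel scanned before $d$. By Lemma 1, $row_t(d)$ is a combination of rows that lie in $S$ and were scanned earlier, so $d$ would not have been selected. Thus $\rho\subseteq\xi$, and so $\xi=\rho$. ∎

## IV. The Constructive Algorithm

The proof of Theorem 5 gives the following procedure.

**Algorithm 1.**

*Input:* The network $G$, the rate $w$, the integers $\beta_t\le\delta_t$, and a field as in Theorem 5 or Corollary 6.

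*Output:* The vectors $k_d$ and the decoding matrices of a regular code with $d_{\min}^{(t)}\ge\beta_t+1$ for all $t$.

1. For each $t$, find $C_t$ channel disjoint paths from $s$ to $t$, and let $B_t$ be the set of their last channels. Set the rows of all channels entering sinks by (1).
2. For each remaining $d\in E$, from downstream to upstream, choose $k_d$ for the pairs (3). Compute the rows of $d$ by (1) and update the sets $B_t$.
3. List each $\mathcal S_t(\beta_t)$ by examining the sets of $\beta_t$ rows of real channels.
4. For $i=1,\dots,w$, choose $k_{d_i'}$ for the pairs (4), and compute the rows of $d_i'$ by (1).

**Remark 1.** The choice in Lemma 4 can be made without exhaustive search, by the method of [4]. Let $H_1,\dots,H_m$, with $m\le q$, be the subspaces to be avoided, and take a standard basis vector $u_j\notin H_j$ for each $j$. Start with $k=u_1$. Suppose $k$ avoids $H_1,\dots,H_{j-1}$ but lies in $H_j$. Then every vector $u_j+\lambda k$ avoids $H_j$, and each earlier subspace excludes at most one $\lambda\in\mathcal F$. Since $j-1<q$, one of these vectors can replace $k$.

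**Example 1.** Consider the network of [10, Example 2], with channels $e_1=(s,i)$, $e_2=(s,t)$, $e_3=(i,t)$ and $w=\delta_t=1$. Initially $row_t(e_2)=(1,0)$ and $row_t(e_3)=(0,1)$. Step 2 takes $k_{e_1,e_3}=1$, so $row_t(e_1)=(0,1)$. The three patterns in $R_t(1)$ give only two error spaces, the coordinate axes. Step 4 avoids both by taking $row_t(d_1')=row_t(e_1)+row_t(e_2)=(1,1)$. This is an MDS code over every field, including $\mathbb F_2$.

## V. Random Linear Network Error Correction Codes

Now let all coefficients be independent and uniform in $\mathcal F$. Let $P_{ec}$ be the probability that the resulting code is not a regular MDS code, and put $N=\sum_t|R_t(\delta_t)|$. The bound in [10, Theorem 11] is
$$P_{ec}<1-\Big(1-\frac{N}{q-1}\Big)^{|J|+1}.$$
In our construction the error patterns matter only at the source. At each internal node, $N$ can therefore be replaced by $|T|\le N$.

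**Theorem 7.** *If $q>N$, then*
$$P_{ec}<1-\Big(1-\frac{|T|}{q-1}\Big)^{|J|}\Big(1-\frac{N}{q-1}\Big).$$

*Proof.* Reveal the coefficients node by node, from downstream to upstream, with the source last. Define $B_t$ as in the proof of Theorem 5.

Suppose that, at a node $v$, the rows at $t$ of the channels in $Out(v)$ span a space of dimension at least $m$ modulo a subspace $W$ already determined. By (1), the rows of any $m$ given channels in $In(v)$ are independent uniform samples from this span. They are linearly dependent modulo $W$ with probability at most $\sum_{j=1}^m q^{-j}<1/(q-1)$.

At an internal node $v$, assume that $(*)$ has held so far. For each $t$, apply this estimate to the $m$ channels by which $t$-paths enter $v$, with $W$ spanned by the rows of the members of $B_t$ on the other $t$-paths. Then $(*)$ is preserved with conditional probability greater than $1-|T|/(q-1)$.

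At the source, given $(*)$, apply the estimate with $m=w$ to each $t$ and each $W\in\mathcal S_t(\delta_t)$. With conditional probability greater than $1-N/(q-1)$, the message rows are independent modulo all these spaces. The code is then MDS, as in Theorem 5. Multiplying the conditional probabilities gives the result. ∎

## VI. Conclusions

The existence theorem of Guang, Fu, and Zhang follows from Menger's theorem, the row recursion (1), and the fact that $q$ proper subspaces cannot cover a vector space over a field with $q$ elements. Internal nodes only have to preserve the independence of $C_t$ rows for each sink, and the source then avoids the resulting error spaces. The same construction yields the bound of Guang and Yeung and a smaller bound on the failure probability of random coding.
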